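\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gin}{\mathrm{Gin}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
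\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\title{The ratio of Girko matrices under a second moment only}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the ratio of two independent matrices whose entries are i.i.d.\ with mean zero and unit variance. With no further assumption, we prove that its spectral radius, divided by the square root of the dimension, converges in distribution, and that its eigenvalues have a universal local limit at every point of the plane. The entries may be real or complex, discrete, and without any moment beyond the second. The limits depend only on the covariance of the entries. Earlier results required a bounded density, moments of all orders, a vanishing pseudo-variance and, away from zero and infinity, four matching moments. We reveal the rows of the associated pencil from the heaviest to the lightest, and we follow the kernel of the revealed rows as a holomorphic function of the spectral parameter.
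\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The ratio of two independent complex Ginibre matrices is an integrable model, the spherical ensemble \cite{Kri}. Its spectral radius is of order $\sqrt n$, with heavy-tailed fluctuations \cite{JQ}. The global spectral distribution of the ratio is universal \cite{Bor}, and Chafaï, García-Zelada and Xu \cite{CGX} showed that the spectral radius and the local statistics are universal as well, for entries that match four Gaussian moments and have a bounded density and moments of all orders. They expected two matching moments to suffice for the spectral radius, and they asked what happens for real entries. Vianna \cite{Via} confirmed the first expectation, keeping the density and the moments of all orders. In this note we remove all these assumptions, both for the spectral radius and for the local statistics at an arbitrary point.

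For a square matrix $M$, with eigenvalues counted with multiplicity, we write
\[
\mu_M=\sum_{\lambda\in\mathrm{spec}(M)}\delta_\lambda,\qquad
\rho_{\max}(M)=\max_{\lambda\in\mathrm{spec}(M)}|\lambda|,\qquad
\rho_{\min}(M)=\min_{\lambda\in\mathrm{spec}(M)}|\lambda|.
\]

\subsection{Main results}

A \emph{Girko matrix} is an $n\times n$ matrix $A$ with i.i.d.\ entries in $\C$ such that $\E A_{11}=0$ and $\E|A_{11}|^2=1$. Its \emph{pseudo-variance} is $\alpha_A=\E A_{11}^2$. We have $|\alpha_A|\le1$, with equality if and only if $A$ is real up to a deterministic phase. We let the law of the entries depend on $n$, subject to the following condition.
\begin{enumerate}[label=(U)]
\item\label{U} The number $\alpha_A$ does not depend on $n$, and the variables $|A_{11}|^2$ are uniformly integrable.
\end{enumerate}
This condition is void when the law does not depend on $n$. It also follows from the assumptions of \cite{CGX}.

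Let us describe the limits. A \emph{Ginibre matrix over} $\F\in\{\R,\C\}$, possibly rectangular, has i.i.d.\ standard Gaussian entries in $\F$, of variance one. Let $\sigma_1\le\dots\le\sigma_K$ be the singular values of a $K\times K$ such matrix. By \cite[Theorem 1]{RR}, there are random variables $0<\fs_1\le\fs_2\le\cdots$, whose law depends on $\F$, such that
\begin{equation}\label{eq:hard}
\sqrt K(\sigma_1,\dots,\sigma_J)\xrightarrow[K\to\infty]{\dd}(\fs_1,\dots,\fs_J)\quad\text{for every fixed }J.
\end{equation}
Let $(\Xi_{ij})_{i,j\ge1}$ be i.i.d.\ centered Gaussian variables in $\C$, independent of $(\fs_i)$, with $\E|\Xi_{11}|^2=1$ and $\E\Xi_{11}^2=\beta$. If $\F=\C$ we take $\beta=0$, while if $\F=\R$ any $|\beta|\le1$ is allowed. By Lemma \ref{le:limit},
\begin{equation}\label{eq:F}
F(z)=\lim_{J\to\infty}\det\bigl(\Id_J+z\,(\Xi_{ij}/\fs_i)_{i,j\le J}\bigr)
\end{equation}
is a random entire function. We denote the point process of its zeros by $\cZ_\C$ if $\F=\C$, and by $\cZ_{\R,\beta}$ if $\F=\R$. As noticed in \cite{Via}, $\cZ_\C$ is the infinite Ginibre process $\Gin$, the determinantal process with kernel $\pi^{-1}\ee^{z\bar w-|z|^2/2-|w|^2/2}$.

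\begin{theorem}[Local statistics at every point]\label{th:local}
Let $A$ and $B$ be independent Girko matrices satisfying \ref{U}, possibly with different laws. Then $B$ is invertible with probability tending to one. Let $M=AB^{-1}$, defined arbitrarily when $B$ is singular. For every fixed $\lambda_0\in\C$,
\[
\mu_{\sqrt n(1+|\lambda_0|^2)^{-1}(M-\lambda_0\Id)}\xrightarrow[n\to\infty]{\dd}
\begin{cases}
\Gin&\text{if }|\alpha_A+\lambda_0^2\alpha_B|<1+|\lambda_0|^2,\\[2pt]
\cZ_{\R,\beta}&\text{otherwise, with }\beta=\dfrac{\bar\lambda_0^2\alpha_A+\alpha_B}{\alpha_A+\lambda_0^2\alpha_B}.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Spectral radius]\label{th:radius}
Let $M$ be as in Theorem \ref{th:local}. Then
\[
\Bigl(\frac{\rho_{\max}(M)}{\sqrt n},\ \sqrt n\,\rho_{\min}(M)\Bigr)\xrightarrow[n\to\infty]{\dd}\Bigl(\frac1R,\ R'\Bigr),
\]
where $R$ and $R'$ are independent and take values in $(0,\infty)$. If $|\alpha_B|<1$, then $R$ has the law of $\sqrt{\min_{k\ge1}\gamma_k}$, with independent $\gamma_k\sim\mathrm{Gamma}(k,1)$. If $|\alpha_B|=1$, then $R$ has the law of the smallest modulus of a point of $\cZ_{\R,\alpha_A/\alpha_B}$. The law of $R'$ is obtained by exchanging $A$ and $B$.
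\end{theorem}

\begin{remark}[Complex and real cases]
If $|\alpha_A|<1$ and $|\alpha_B|<1$, the limits are exactly those of \cite[Theorems 1.1 and 1.2]{CGX}. If $A$ and $B$ are real, for instance with Rademacher entries, the local limit is $\Gin$ at every non-real point, and $\cZ_{\R,1}$ at every real point and at infinity. In particular $\cZ_{\R,1}$ is the local limit on the real axis of the real spherical ensemble studied in \cite{FM}. It is nonempty and symmetric about the real axis, so it differs from $\Gin$.
\end{remark}

Both theorems are deduced in Section \ref{se:main} from a statement on pencils. We call a pair $(c,d)$ of complex random variables \emph{admissible} if it is a fixed real-linear function of $(A_{11},B_{11})$ such that
\[
\E|c|^2=1\quad\text{and}\quad\E c\bar d=0.
\]
Applying this function entrywise to $(A,B)$ gives two matrices $C$ and $D$. In general they are not independent.

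\begin{theorem}[Zeros of a random pencil]\label{th:pencil}
Let $A,B$ be as in Theorem \ref{th:local}, and let $(c,d)$ be admissible with $\E|d|^2=1$. Then $C$ is invertible with probability tending to one, and the point process of the zeros of
\[
z\mapsto\det(C-zD/\sqrt n)
\]
converges in distribution. The limit is $\cZ_\C$ if $|\E c^2|<1$, and $\cZ_{\R,\beta}$ with $\beta=\E d^2/\E c^2$ otherwise. For finitely many such pairs $(c_r,d_r)$, with $|\E c_r\bar c_{r'}|<1$ and $|\E c_rc_{r'}|<1$ for all $r\ne r'$, the convergence is joint and the limits are independent.
\end{theorem}

\subsection{Comments and open problems}

\subsubsection{Earlier work}
The closest result is that of Vianna \cite{Via}. Under a bounded density, moments of all orders and $\alpha_A=\alpha_B=0$, he proves that $\det(A-zB/\sqrt n)/\det A$ converges to the complex version of \eqref{eq:F}. This gives the local statistics at $0$ and at $\infty$. His proof conditions on $A$, and uses the hard edge universality of \cite{TV}, local laws, and the independence of $B$. That independence is lost at $\lambda_0\neq0$, where the relevant matrices are $A-\lambda_0B$ and $\bar\lambda_0A+B$. To our knowledge, the only earlier result there is the fourth moment theorem of \cite{CGX}. For a single Girko matrix, bulk universality is known with moments of all orders \cite{MO,DY,Os1}, and with $4+\varepsilon$ moments in the complex case \cite{Os2}.

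\subsubsection{Method}
We use none of these universality results. Revealing the rows one by one is Girko's method of perpendiculars; making the last rows Gaussian appears in \cite{NV}, and a reduction to a small Gaussian matrix in \cite{TV}. The truncation by principal minors in Section \ref{se:limit} follows \cite{Via}, see also \cite{BCG}. We also borrow the resolvent approach to delocalization \cite{ESY} and random rounding \cite{Liv}. The two ingredients specific to this note are a sorting of the rows, which is what allows a second moment only, and a pair of matching bounds on the growth of the kernel of the pencil, which replaces the independence of $C$ and $D$.

\subsubsection{Open problems}
We obtain no rate of convergence, and we do not study the correlation functions. Infinite variance is not covered, even in the domain of attraction of the normal law. It would also be interesting to adapt the method to a single Girko matrix.

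\subsection{Conventions and notation}

Point processes carry the vague topology, and holomorphic functions the topology of locally uniform convergence. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\preceq$ for the order on Hermitian matrices, and $\one$ for the column vector of ones. The average of $f(z)$ over the unit circle is $\av f$. The letter $L$ and the symbol $\lesssim$ denote constants that do not depend on $n$, on the row index $k$, or on $z$. They may depend on the admissible pair and on the modulus of uniform integrability in \ref{U}. We always assume that $n$ is large.

\section{The limiting processes}\label{se:limit}

\begin{lemma}[Limiting function]\label{le:limit}
The limit \eqref{eq:F} exists in probability, locally uniformly on $\C$. We have $F(0)=1$, and almost surely $F$ has a zero.
\end{lemma}

\begin{lemma}[Gaussian model]\label{le:gauss}
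Let $K=K_n\to\infty$ and $\varsigma>0$. Let $G_0$ and $G$ be independent Ginibre matrices over $\F$, of sizes $K\times K$ and $K\times n$. Let $W$ and $Z(z)$ be deterministic complex $n\times K$ matrices, with $Z$ holomorphic on $\{|z|<\frac12\}$. Assume that
\[
\sup_{|z|<1/2}\|Z(z)-zW\|_2\to0,\qquad\|W\|\to0,\qquad\|W\|_2\to\varsigma,
\]
and, if $\F=\R$, that $\Tr W^\top W\to\beta\varsigma^2$. Then $\det(\Id+G_0^{-1}GZ(z))$ converges in distribution to $F(\varsigma z)$ on $\{|z|<\frac12\}$.
\end{lemma}

We begin with two estimates. Delete $J\ge2$ rows from $G_0$ and call the result $G'$. By interlacing, $\sum_{i>J}\sigma_i^{-2}\le\Tr(G'G'^*)^{-1}$, and the inverse Wishart matrix on the right has expected trace at most $K/(J-1)$. With Fatou's lemma, this gives
\begin{equation}\label{eq:tail}
\E\sum_{i>J}\frac1{K\sigma_i^2}\le\frac1{J-1}\quad\text{and}\quad\E\sum_{i>J}\frac1{\fs_i^2}\le\frac1{J-1}.
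\end{equation}
Next, let $Y$ be a square matrix whose rows are independent, centered, and identically distributed up to deterministic factors, with $\E|Y_{ii}|^2\le h_i$. Its principal minors are orthogonal in $L^2$, since they are linear in each row. The Andréief identity and Hadamard's inequality give $\E|\det Y_{I,I}|^2\le|I|!\prod_{i\in I}h_i$. Set $H_J=\sum_{i>J}h_i$, and let $Y^{[J]}$ be the top left $J\times J$ corner. Using $m!=\int_0^\infty t^m\ee^{-t}\dd t$, we obtain, whenever $H_{J_0}\le\frac12$,
\begin{equation}\label{eq:minor}
\E\bigl|\det(\Id+Y)-\det(\Id+Y^{[J]})\bigr|^2
\le H_J\int_0^\infty t\ee^{-t}\prod_i(1+th_i)\,\dd t
\le H_J\int_0^\infty t\ee^{-t/2}(1+tH_0)^{J_0}\,\dd t.
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:limit}]
Apply \eqref{eq:minor} on the circle $|z|=r$, conditionally on $(\fs_i)$, with $h_i=r^2/\fs_i^2$. By \eqref{eq:tail} and Cauchy's formula, the sequence in \eqref{eq:F} is Cauchy in probability, uniformly on smaller discs. Expanding in $\Xi_{11}$, we get in the same way $F=F_1+z\Xi_{11}F_2$, where $F_1,F_2$ are entire, independent of $\Xi_{11}$, and nonzero at the origin. The meromorphic function $-F_1/(zF_2)$ is not constant, so by Picard's theorem it omits at most two values. As $\Xi_{11}$ has no atom, $F$ has a zero almost surely.
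\end{proof}

\begin{proof}[Proof of Lemma \ref{le:gauss}]
By the singular value decomposition of $G_0$ and invariance, the determinant has the law of $\det(\Id+Y(z))$, where
$Y_{ij}(z)=\sigma_i^{-1}\mathbf g_iZ(z)v_j$.
Here the $\mathbf g_i$ are the rows of $G$, $(v_j)$ is a uniform orthonormal basis of $\F^K$, and $(\sigma_i)$, $G$, $(v_j)$ are independent. For a deterministic matrix $H$, the fourth moments of the Haar measure give
\[
\E|Kv_l^*Hv_j-\delta_{jl}\Tr H|^2\lesssim\|H\|_2^2 .
\]
We apply this to $W^*W$, and also to $W^\top W$ if $\F=\R$. Both have Hilbert--Schmidt norm at most $\|W\|\|W\|_2\to0$. Hence the conditionally Gaussian array $(\sqrt K\mathbf g_iWv_j)_{i,j\le J}$ converges to $(\varsigma\Xi_{ij})_{i,j\le J}$. Moreover $K\,\E\|(Z(z)-zW)v_j\|^2\to0$ uniformly in $z$. Together with \eqref{eq:hard}, this shows that $Y^{[J]}(z)$ converges to $\varsigma z(\Xi_{ij}/\fs_i)_{i,j\le J}$ for each fixed $J$.

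To remove the truncation, fix $r<\frac12$ and put $h_i=\sigma_i^{-2}\sup_{|z|\le r}\|Z(z)v_i\|^2$. By Cauchy's formula the supremum has expectation $O(1/K)$. Thus $\E H_J=O(1/J)$ for $J\ge2$ by \eqref{eq:tail}, and $H_0$ is tight by \eqref{eq:hard}. We conclude with \eqref{eq:minor}, applied conditionally on $(\sigma_i)$ and $(v_j)$.
\end{proof}

\section{Proof of Theorem \ref{th:local} and Theorem \ref{th:radius}}\label{se:main}

For complex Ginibre matrices $A$ and $B$, the spectrum of $\sqrt nM$ converges to $\Gin$ by \cite[Theorem 1.1]{CGX}, and to $\cZ_\C$ by Theorem \ref{th:pencil}. This recovers the identity $\cZ_\C\overset{\dd}{=}\Gin$.

\begin{proof}[Proof of Theorem \ref{th:local}]
The invertibility of $B$ is Theorem \ref{th:pencil} for the pair $(B_{11},A_{11})$. Now take
\[
C=\frac{A-\lambda_0B}{\sqrt{1+|\lambda_0|^2}},\qquad D=\frac{\bar\lambda_0A+B}{\sqrt{1+|\lambda_0|^2}}.
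\]
The corresponding pair is admissible, with $\E|d|^2=1$, and
\[
\E c^2=\frac{\alpha_A+\lambda_0^2\alpha_B}{1+|\lambda_0|^2},\qquad \E d^2=\frac{\bar\lambda_0^2\alpha_A+\alpha_B}{1+|\lambda_0|^2}.
\]
If $\lambda=(\lambda_0+w)/(1-\bar\lambda_0w)$ with $w=z/\sqrt n$, then
\[
(1-\bar\lambda_0w)(A-\lambda B)=\sqrt{1+|\lambda_0|^2}\,(C-wD)
\quad\text{and}\quad
\frac{\sqrt n(\lambda-\lambda_0)}{1+|\lambda_0|^2}=\frac z{1-\bar\lambda_0z/\sqrt n}.
\]
The last map and its inverse converge locally uniformly to the identity, so Theorem \ref{th:pencil} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:radius}]
Apply Theorem \ref{th:pencil} jointly to $(B_{11},A_{11})$ and $(A_{11},B_{11})$. With probability tending to one, both matrices are invertible, and the two sets of zeros are $\{\sqrt n/\lambda\}$ and $\{\sqrt n\lambda\}$ for $\lambda\in\mathrm{spec}(M)$. The limits are independent, nonempty, and do not contain the origin. The smallest modulus is continuous at every nonempty configuration. Finally, the moduli of the points of $\Gin$ are distributed as $\{\sqrt{\gamma_k}\}_{k\ge1}$, by Kostlan's theorem \cite[Theorem 4.7.3]{HKPV}.
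\end{proof}

\section{Proof of Theorem \ref{th:pencil}}\label{se:pencil}

The proof has three steps.
\begin{enumerate}
\item We sort the rows, so that the last ones have the lightest tails. The row revealed when $k$ rows remain creates an error of order $m_k/(nk)$, where $m_k$ is the fourth moment of its entries. A plain truncation only gives $m_k=o(n)$, which does not beat the divergence of $\sum1/k$. After sorting, the errors add up to $o(1)$.
\item We follow the kernel of the revealed rows as a function of $z$. We bound from above a quantity $T_k$, its Nevanlinna characteristic, and from below a quantity $\Lambda_k\le T_k$ that involves only its derivative at the origin. The two bounds agree. This forces the kernel to be almost affine in $z$, with a derivative spread over many directions.
\item We apply the central limit theorem to the last $K$ rows, which leads to the Gaussian model of Lemma \ref{le:gauss}.
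\end{enumerate}

\subsection{Four lemmas and the conclusion}

We number the rows $n,\dots,1$ from top to bottom. Let $\nu$ be the law of $(A_{11},B_{11})$, and set
\[
\ell_k=\frac{k+\log n}{nk}.
\]

\begin{lemma}[Sorting]\label{le:sort}
On an enlarged probability space, one can give labels to the rows of $(A,B)$ and reorder the rows by their labels so that the following holds. There are deterministic $\varepsilon_n\to0$ and $w=w_n\to0$, with $w\ge1/(2\log n)$, such that with probability tending to one there is $k_0\ge n-2wn$, determined by the labels, for which the conditional law given the labels has these properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The rows are independent. Each row $k>k_0$, called \emph{exceptional}, has law at most $w^{-1}\nu^{\otimes n}$.
\item Each row $k\le k_0$, called \emph{regular}, has law $\nu_k^{\otimes n}$, where $\nu_k\le2\nu$, and $\nu_k=\nu_1$ for $k\le\sqrt n$. The covariance matrices of $\nu_k$ and $\nu$ differ by at most $\varepsilon_n$.
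\item The mean $b_k\in\C^2$ and the fourth absolute moment $m_k$ of $\nu_k$ satisfy
\[
n\|b_k\|^2\le\varepsilon_n\log\frac{\ee n}k,\qquad\max_{k\le k_0}m_k\ell_k+\sum_{k\le k_0}\frac{m_k\ell_k}k\le\varepsilon_n.
\]
\end{enumerate}
\end{lemma}

Reordering rows does not affect the zeros of a determinant. From now on we condition on such labels; all estimates will be uniform in them. Fix an admissible pair $(c,d)$, with $\varsigma^2=\E|d|^2$ \emph{arbitrary}, and let $|z|\le1$. Let $\cF_k$ be generated by the rows $n,\dots,k+1$ of $(A,B)$. Let $X_k(z)$ be the $(n-k)\times n$ matrix formed by the same rows of $C-zD/\sqrt n$, and let $P_k(z)$ be the orthogonal projection onto its kernel. Note that $P_{k-1}(z)\preceq P_k(z)$. We set
\[
\tilde P_k=\av{P_k(z)},\qquad\hat P_k=P_k(0)+\tilde P_k.
\]

\begin{lemma}[Delocalization]\label{le:deloc}
There are constants $L$ and $a\in(0,1)$ such that, for $|z|\le1$ and $1\le k\le k_0$,
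\[
\P\Bigl(\max_jP_k(z)_{jj}>Lk\ell_k\Bigr)\le n^{-3}\quad\text{and}\quad\E\,\one^\top P_k(z)\one\le Ln(k\ell_k)^a.
\]
Moreover, with $\kappa_k=\varepsilon_n^{1/4}(k\ell_k)^{a/8}$, with probability tending to one we have, for all $1\le k\le k_0$,
\begin{equation}\label{eq:deloc}
\max_j(\hat P_k)_{jj}\le3Lk\ell_k\quad\text{and}\quad\|b_k\|^2\,\one^\top\hat P_k\one\le\kappa_k^2.
\end{equation}
\end{lemma}

Write $X_k(z)=X-zX'$. When $X$ has full rank, we define
\begin{equation}\label{eq:TW}
\begin{gathered}
T_k=\av{\log\det X_k(z)X_k(z)^*}-\log\det XX^*,\\
W_k=X^*(XX^*)^{-1}X'P_k(0),\qquad S_k=W_k^*W_k,\qquad\Lambda_k=\log\det(\Id+S_k).
\end{gathered}
\end{equation}
By Lemma \ref{le:frame} below, $0\le\Lambda_k\le T_k$.

\begin{lemma}[Growth of the kernel]\label{le:growth}
Let $K=K_n\to\infty$ with $K\le\sqrt n$. Then $X_K(0)$ has full rank with probability tending to one, and both $T_K$ and $\Lambda_K$ converge to $\varsigma^2$ in probability.
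\end{lemma}

\begin{lemma}[Decorrelation]\label{le:decor}
Let $(c',d')$ be a second admissible pair, with projections $P'_k$, such that $|\E c\bar c'|<1$. Fix $K\ge1$ and $|z|,|z'|\le1$. On the event that $P_K(z)$ and $P'_K(z')$ have rank $K$, we have $\Tr P_K(z)P_K'(z')\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:pencil}]
If $|\E c^2|<1$, let $\F=\C$. Otherwise let $\F=\R$, and multiply $(c,d)$ by a phase so that $c$ is real; then $\beta=\E d^2$. We multiply $d$ by an arbitrary $\varsigma>0$. It suffices to prove that the zeros in $\{|z|<\frac12\}$ converge to those of $F(\varsigma z)$.

\emph{Step 1: shape of the kernel.} Let $K\to\infty$ with $K\le\sqrt n$, and drop the index $K$. All limits in this step are in probability. Lemma \ref{le:growth} for $(c,d)$ and $(c,2d)$ gives
\[
4\log\det(\Id+S)-\log\det(\Id+4S)\to0.
\]
The function $4\log(1+x)-\log(1+4x)$ vanishes at $0$ and is strictly increasing on $[0,\infty)$. Hence $\|S\|\to0$, and then $\Lambda\to\varsigma^2$ gives
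\begin{equation}\label{eq:W}
\|W\|\to0,\qquad\|W\|_2^2\to\varsigma^2.
\end{equation}
If $\F=\R$, the pair $(c,d+t\bar d)$ is admissible for $t\in\{1,\mathrm i\}$, and its matrix \eqref{eq:TW} is $W+t\overline W$. Applying \eqref{eq:W} to these two pairs, we get by polarization $\Tr W^\top W\to\beta\varsigma^2$.

Let $V$ be an $n\times K$ isometry over $\F$ onto the kernel of $X_K(0)$, and let $\cV,h,\cE$ be given by Lemma \ref{le:frame}. Since $T-\Lambda\to0$, inequality \eqref{eq:deficit} shows that $\av{\|\cE\|_2^2}\to0$, and that the following $\cF_K$-measurable event $\mathcal A_K$ has probability tending to one: $X_K(0)$ has full rank, \eqref{eq:deloc} holds at $k=K$, $T\le\varsigma^2+1$, $\av{\|\cE\|_2^2}\le\frac14$, and $h$ has no zero in $\{|z|\le\frac12\}$.

On $\mathcal A_K$ and for $|z|\le\frac12$, the matrix $V^*\cV(z)=\Id+V^*\cE(z)$ has a bounded inverse. Define
\[
\cU(z)=\cV(z)(V^*\cV(z))^{-1}=V+Z(z),\qquad\text{so that}\quad V^*Z(z)=0.
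\]
The columns of $\cU(z)$ form a basis of the kernel of $X_K(z)$. By Cauchy's formula and \eqref{eq:dom},
\begin{equation}\label{eq:U}
\sup_{|z|\le1/2}\|Z(z)-zWV\|_2^2\lesssim\av{\|\cE\|_2^2},\qquad\cU(z)\cU(z)^*\preceq L\hat P.
\end{equation}
Let $Y(z)$ be formed by the last $K$ rows of $C-zD/\sqrt n$. By \eqref{eq:h}, on $\mathcal A_K$ the functions $\det(C-zD/\sqrt n)$ and $\det(Y(z)\cU(z))$ differ by a holomorphic factor without zeros in $\{|z|<\frac12\}$.

\emph{Step 2: the last rows.} Now keep $K$ fixed, and work on $\mathcal A_K$ conditionally on $\cF_K$. Let $G$ be an independent $K\times n$ Ginibre matrix over $\F$. We claim that the bounded Lipschitz distance between the conditional laws of
\begin{equation}\label{eq:two}
\frac{\det(Y(z)\cU(z))}{\det(Y(0)V)}\quad\text{and}\quad\frac{\det(G\cU(z))}{\det(GV)}
\end{equation}
tends to zero in probability, and that so does the conditional probability of $\det(Y(0)V)=0$.

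The rows of $Y(z)\cU(z)$ are i.i.d. By \eqref{eq:deloc} and \eqref{eq:U}, their mean is $O(\kappa_K)$, and the contribution of $D$ vanishes in $L^2$. Lyapunov's condition holds, because
\[
m_K\sum_j\|e_j^*\cU(z)\|^4\lesssim K^2m_K\ell_K\to0.
\]
Up to $o(1)$, the covariance kernel of a row is $\cU(z)^*\cU(z')$, and its pseudo-covariance kernel is $(\E c^2)\,\cU(z)^\top\cU(z')$. If $\F=\R$, these are the kernels of a row of $G\cU$. If $\F=\C$, apply Lemma \ref{le:decor} with $(c',d')=(\bar c,\bar d)$, for which $P'_K(\bar z)=\overline{P_K(z)}$. It shows that $\cU(z)^\top\cU(z')\to0$ in probability for each $z,z'$, hence locally uniformly, since these kernels are bounded and holomorphic. So the kernels of $Y\cU$ and $G\cU$ agree asymptotically in both cases. Both matrix functions are tight, as their second moments are bounded. Along any subsequence on which the kernels converge, they have the same Gaussian limit, whose value at $0$ is a Ginibre matrix and is thus invertible. The claim follows by Montel's theorem and continuous mapping.

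\emph{Step 3: conclusion.} Choose $K=K_n\to\infty$ so slowly that the claim of Step 2 remains true. Since $V^*Z=0$ and $V$ has entries in $\F$, the matrices $GV$ and $GZ$ are independent. The second function in \eqref{eq:two} is therefore the one in Lemma \ref{le:gauss}, with $WV$ in place of $W$. The assumptions of that lemma hold in probability by Step 1. Thus the first function in \eqref{eq:two} converges in distribution to $F(\varsigma z)$, and $\det C\neq0$ with probability tending to one. By Hurwitz's theorem, the zeros converge.

For several pairs we use the same sorting and the same $K$. Lemma \ref{le:decor}, applied to each pair together with any other pair or its conjugate, shows that the cross-covariances and cross-pseudo-covariances vanish in Step 2. The matrices $G$ can then be taken independent. As the limit in Step 3 holds conditionally on $\cF_K$ and does not depend on it, the limits are independent.
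\end{proof}

\subsection{Proof of Lemma \ref{le:sort}}

Write $|A_{11}|^2+|B_{11}|^2=q(U)$, with $U$ uniform on $(0,1)$ and $q$ nonincreasing. Set $\omega(u)=\int_0^uq$. Then $uq(u)\le\omega(u)\le2$, and by \ref{U}, $\omega(u)\to0$ as $u\to0$, uniformly in $n$. Splitting the integral at $n^{-1/2}$ gives
\begin{equation}\label{eq:iota}
\iota_n:=\int_0^1q(u)^2\min\Bigl(u,\frac{\log n}n\Bigr)\dd u\le\omega(n^{-1/2})^2+\frac{4\log n}{\sqrt n}\to0.
\end{equation}
Let $\epsilon=\max(\sqrt{\iota_n},1/\log n)$ and $s_*=\lfloor\frac1{10}\log n\rfloor$. Put $t_0=\epsilon$, and $t_s=s$ for $1\le s\le s_*$. Let $\nu^{(s)}$ be the law of $(A_{11},B_{11})$ given $U>t_s/n$, so that $(1-t_s/n)^n(\nu^{(s)})^{\otimes n}\le\nu^{\otimes n}$. With the weights
\[
w_{(0)}=(1-\epsilon)(1-\epsilon/n)^n,\qquad w_{(s)}=\epsilon2^{-s}(1-s/n)^n\asymp\epsilon(2\ee)^{-s}\quad(1\le s\le s_*),
\]
we can therefore write
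\[
\nu^{\otimes n}=w\pi+\sum_{s=0}^{s_*}w_{(s)}(\nu^{(s)})^{\otimes n},
\]
where $\pi$ is a probability measure and $\epsilon/2\le w\le2\epsilon$. Label each row by the component of this mixture from which it is drawn. Put the rows drawn from $\pi$ on top, followed by those with labels $0,1,\dots,s_*$.

Each label has expected count at least $2n^{4/5}$. With probability tending to one, all counts are within a factor two of their means. Then (R1) and (R2) hold, the statement on covariances being a consequence of \ref{U}. The number of rows with label at least $s\ge1$ is of order $\epsilon(2\ee)^{-s}n$. So if row $k$ has label $s$, then $t_s\lesssim\log(\ee n/k)$. Since $\nu$ is centered,
\[
n\|b_k\|^2\le4n\Bigl(\int_0^{t_s/n}\sqrt q\Bigr)^2\le4t_s\,\omega\Bigl(\frac{\log n}n\Bigr),
\]
which is the first part of (R3). Moreover $m_k/n\le\theta_s:=\frac2n\int_{t_s/n}^1q^2$. By \eqref{eq:iota}, Fubini's theorem and monotonicity,
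\[
\theta_0\le\frac{2\iota_n}\epsilon\le2\epsilon,\qquad s_*\theta_{s_*}\le\sum_{s=1}^{s_*}\theta_s\le2\iota_n.
\]
The sum of $1/k$ over the rows with label $s$ is $O(\log(1/\epsilon))$ for $s=0$, $O(1)$ for $1\le s<s_*$, and $O(\log n)$ for $s=s_*$. All rows $k\le n^{4/5}$ have label $s_*$. Hence
\[
\max_km_k\ell_k+\sum_k\frac{m_k\ell_k}k\lesssim\theta_0\log\frac1\epsilon+\sum_{s\ge1}\theta_s+\theta_{s_*}\log n\lesssim\epsilon\log\frac1\epsilon+\iota_n\to0.\qed
\]

\subsection{Proof of Lemma \ref{le:deloc}}

Under $\nu$ and under each $\nu_k$, the variable $c-zd/\sqrt n$ has variance in $[\frac12,2]$ and a uniformly integrable square. So Lemma \ref{le:ball} applies, with a constant $c_*$. It also applies to a single exceptional row, at the price of a factor $2\log n$ in the probability.

\emph{Diagonal entries.} By monotonicity in $k$, we may assume that $L_0\log n\le k\le n/4$, where $L_0$ is a large constant chosen last. Let $X=X_k(z)$, with rows $\bx_i$, and let $\eta=k/\sqrt n$. Set
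\[
\cG=\eta^2(X^*X+\eta^2)^{-1}\succeq P_k(z),\qquad\cH=\eta^2(XX^*+\eta^2)^{-1},\qquad\text{so that}\quad\Tr\cG=k+\Tr\cH.
\]
Let $\cG^{(I)}$ be defined after deleting the rows in $I$, and $\cH^{[j]}\succeq\cH$ after deleting the $j$-th column $x^j$. The Schur complement formula gives
\[
\cH_{ii}=\frac{\eta^2}{\eta^2+q_i}\quad\text{with}\quad q_i=\bx_i\cG^{(i)}\bx_i^*,\qquad\qquad
\cG_{jj}=\frac{\eta^2}{\eta^2+x^{j*}\cH^{[j]}x^j}.
\]
Since $\Tr\cG^{(i)}\ge k$, Lemma \ref{le:ball} shows that all $q_i$ are at least $c_*k$, except with probability $n^{-4}$. In that case $\Tr\cG\le L_1k$, with $L_1=1+1/c_*$.

Call a regular row of $X$ \emph{bad} if $q_i>L_2k$. Let $I$ be a set of $r=\lceil\log n\rceil$ regular rows. For $i\in I$ we have $q_i\le\bx_i\cG^{(I)}\bx_i^*$, and $\Tr\cG^{(I)}\le\Tr\cG+r$ by interlacing. Given the other rows, these quadratic forms are independent, with means at most $2\Tr\cG^{(I)}+k$ by (R3). Hence
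\[
\P(\Tr\cG\le L_1k\text{ and all rows of $I$ are bad})\le\bigl((2L_1+3)/L_2\bigr)^r.
\]
If at least half of the regular rows of $X$ are bad, a uniformly chosen $I$ is entirely bad with probability at least $3^{-r}$. So for a large constant $L_2$, except with probability $2n^{-4}$, at least $n/4$ regular rows are not bad. As $\eta^2\le k$, this implies
\[
\sum_{i\text{ regular}}\cH^{[j]}_{ii}\ge\sum_{i\text{ regular}}\cH_{ii}\ge c_1k\quad\text{for all }j,\qquad\text{where }c_1=\frac1{4(1+L_2)}.
\]
Condition on the exceptional rows and on all columns but the $j$-th, and apply Lemma \ref{le:ball} to the regular entries of $x^j$. On the event that the left-hand side above is at least $c_1k$, we get $x^{j*}\cH^{[j]}x^j\ge c_*c_1k$, except with probability $n^{-5}$. Then $\cG_{jj}\lesssim\eta^2/k=k/n$, as required.

\emph{The direction $\one$.} We may again assume $k\ge L_0\log n$. By Lemma \ref{le:ball}, except with probability $n^{-3}$, no row of $X_k(z)$ lies in the span of the rows above it, and so $P=P_k(z)$ has rank $k$. Suppose that this holds and that $P\one\ne0$. Let $\bx$ be row $k$ and $f=P\one/\|P\one\|$. If $\bx P\neq0$, then
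\[
\|P_{k-1}(z)\one\|^2=\|P\one\|^2\Bigl(1-\frac{|\bx f|^2}{\|\bx P\|^2}\Bigr).
\]
Given $\cF_k$, we have $\E\|\bx P\|^2\le3k$ and $\P(|\bx f|\ge c_*)\ge c_*$. So the last factor has conditional mean at most $1-a/k$, with $a=c_*^4/12$. Iterating from $k_0$ gives the second bound.

\emph{Proof of \eqref{eq:deloc}.} By Fubini's theorem and Markov's inequality, except with probability $n^{-2}$, the set of $z$ on the circle where $\max_jP_k(z)_{jj}>Lk\ell_k$ has normalized measure at most $1/n\le k\ell_k$. A union bound over $k$ gives the first part. Next, use Markov's inequality at $k=k_0$ and at the powers of two above $\log n$, and then monotonicity. Except with probability $O(\varepsilon_n^{1/4})$, we get $\one^\top\hat P_k\one\lesssim\varepsilon_n^{-1/4}n(k\ell_k)^{a/2}$ for all $k$. The second part follows from (R3) and $\log(\ee n/k)\lesssim(k\ell_k)^{-a/4}$.\qed

\subsection{Proof of Lemma \ref{le:growth}}

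Set $\delta_k=k^{-1/2}+m_k\ell_k+\kappa_k$. By (R3), we have $\delta_k\le k^{-1/2}+o(1)$ uniformly in $k$, and
\begin{equation}\label{eq:sum}
\sum_{K<k\le k_0}\Bigl(\frac{\delta_k}k+\frac{\varepsilon_n+\sqrt{\delta_k}}{\sqrt{nk}}\Bigr)\lesssim K^{-1/2}+o(1)\to0.
\end{equation}
Let $\Omega_k\in\cF_k$ be the event that $X_k(0)$ has full rank, $T_k\le\varsigma^2+1$, and \eqref{eq:deloc} holds at $k$. We write $\E_k$ for the conditional expectation given $\cF_k$. When $k$ is fixed we drop it from $P_k(0),\tilde P_k,\hat P_k,W_k,S_k$. We denote by $\bc,\bd$ the $k$-th rows of $C,D$, and we set $\xi=\|\bc P\|^2$.

Call an $\cF_k$-measurable matrix $N$ \emph{controlled} if $NN^*\preceq L\hat P$; it has $n$ rows and possibly infinitely many columns. Fix a bounded $\mathcal C^2$ function $\psi$ on $\R$, with bounded derivatives, such that $\psi(x)=1/x$ for $x\ge c_*$. Put
\[
\Delta_k(N,N')=\frac1k\bigl(\|\bc N\|^2-\|\bc N'\|^2\bigr)\,\psi(\xi/k).
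\]
The following lemma is proved just after the present proof.

\begin{lemma}[Quadratic forms]\label{le:quad}
On $\Omega_k$, let $N,N'$ be controlled.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\bx,\bx'\in\{\bc,\bd\}$, and let $\sigma$ be the covariance of their first coordinates. Then
\[
\E_k|\bx NN'^*\bx'^*-\sigma\Tr NN'^*|^2\lesssim k\delta_k\bigl(1+\min(\|N\|_2^2,\|N'\|_2^2)\bigr).
\]
\item If $\|N\|_2=\|N'\|_2\lesssim1$, then $|\E_k\Delta_k(N,N')|+\E_k\Delta_k(N,N')^2\lesssim\delta_k/k$.
\end{enumerate}
\end{lemma}

\emph{Step 1: the exceptional rows.} Let $\mathsf C,\mathsf D$ be formed by the $m=n-k_0\le2wn$ exceptional rows of $C,D$. By (R1), each of their entries has second moment $O(\omega(w)/w)$, with $\omega$ as in the proof of Lemma \ref{le:sort}. So $\|\mathsf C\|_2^2+\|\mathsf D\|_2^2=o(n^2)$ in probability. For a fixed $x\in\C^m$, Lemma \ref{le:ball}(b), Chernoff's bound and (R1) give
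\[
\P\bigl(\|x^*\mathsf C\|^2<\tfrac12c_*^3n\|x\|^2\bigr)\le w^{-m}\ee^{-c_*n/8}=\ee^{o(n)-c_*n/8}.
\]
The lattice $n^{-1/2}\mathbb Z[\mathrm i]^m$ has at most $(Ln/m)^m=\ee^{o(n)}$ points of norm at most two, so we can take a union bound over them. Given any unit vector $x$, round its real coordinates independently and without bias to get a lattice point $x'$. Then $\|x-x'\|=o(1)$, and the mean of $\|(x-x')^*\mathsf C\|^2$ over the rounding is at most $\|\mathsf C\|_2^2/n$. Therefore $\mathsf C\mathsf C^*\succeq(n/L)\Id$ with probability tending to one. By concavity of $\log\det$,
\begin{equation}\label{eq:start}
0\le\Lambda_{k_0}\le T_{k_0}\le\log\frac{\det(\mathsf C\mathsf C^*+\mathsf D\mathsf D^*/n)}{\det\mathsf C\mathsf C^*}\lesssim\frac{\|\mathsf D\|_2^2}{n^2}\to0\quad\text{in probability.}
\end{equation}

\emph{Step 2: upper bound for $T$.} In Steps 2 and 3 we work on $\Omega_k\cap\{\xi\ge c_*k\}$. Adding a row $\bx$ to $X_k(z)$ multiplies the Gram determinant by $\|\bx P_k(z)\|^2$. Using Jensen's inequality and $\log x\le x-1$,
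\[
T_{k-1}-T_k=\Bigl\langle\log\frac{\|(\bc-z\bd/\sqrt n)P_k(z)\|^2}\xi\Bigr\rangle
\le\frac1\xi\Bigl(\bc(\tilde P-P)\bc^*-\frac2{\sqrt n}\Re\,\bd\av{zP_k(z)}\bc^*+\frac1n\bd\tilde P\bd^*\Bigr).
\]
With the controlled matrices $N_0,N_1,N_2$ of Lemma \ref{le:frame}, this gives
\begin{equation}\label{eq:up}
T_{k-1}-T_k\le\frac{\varsigma^2}n+\Delta_k(N_1,N_2)+Lr_k,\qquad
r_k=\frac{|\bd N_0N_1^*\bc^*|}{k\sqrt n}+\frac{|\bd\tilde P\bd^*-\varsigma^2\xi|}{kn}.
\end{equation}

\emph{Step 3: lower bound for $\Lambda$.} Let $u=P\bc^*/\sqrt\xi$, let $\Pi=P-uu^*=P_{k-1}(0)$, and let $y=\bc W-\bd P/\sqrt n$. By \eqref{eq:TW}, $W_{k-1}$ is the unique matrix such that $\Pi W_{k-1}=0$, $XW_{k-1}=X'\Pi$ and $\bc W_{k-1}=\bd\Pi/\sqrt n$. Since $PW=0$, we obtain
\[
W_{k-1}=W\Pi-\frac{u\,y\Pi}{\sqrt\xi}\quad\text{and}\quad S_{k-1}=\Pi\Bigl(S+\frac{y^*y}\xi\Bigr)\Pi.
\]
The compression to $u^\perp$ of a positive definite operator $H$ has determinant $(u^*H^{-1}u)\det H$. We apply this on the range of $P$, with $H=\Id+S+y^*y/\xi$. Setting $Q=P(\Id+S)^{-1}$, the rank-one update formulas give
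\[
\ee^{\Lambda_{k-1}-\Lambda_k}=(1+p_1)(1-p_2)-p_3,\qquad
p_1=\frac{yQy^*}\xi,\quad p_2=\frac{\bc(P-Q)\bc^*}\xi,\quad p_3=\frac{|yQ\bc^*|^2}{\xi^2}.
\]
By Cauchy--Schwarz, $p_3\le p_1(1-p_2)$. So the left-hand side lies between $1-p_2$ and $1+p_1$, and $1-p_2=u^*Qu\ge\ee^{-T_k}$ is bounded below. It follows that
\[
\Lambda_{k-1}-\Lambda_k\ge p_1-p_2-p_3-L(p_1^2+p_2^2).
\]
The matrices $N_3=WQ^{1/2}$, $N_4=(P-Q)^{1/2}$ and $Q^{1/2}$ are controlled, by \eqref{eq:dom}. As $P-Q=SQ$, we have $\|N_3\|_2^2=\|N_4\|_2^2=\Tr SQ\le T_k$. Expanding $y$ gives
\begin{equation}\label{eq:low}
\Lambda_{k-1}-\Lambda_k\ge\frac{\varsigma^2}n+\Delta_k(N_3,N_4)-Lr'_k,
\end{equation}
where
\[
r_k'=\frac{|\bc WQ\bd^*|}{k\sqrt n}+\frac{|\bd Q\bd^*-\varsigma^2\xi|}{kn}
+\frac1{k^2}\Bigl(\|\bc N_3\|^4+\|\bc N_4\|^4+|\bc WQ\bc^*|^2+\frac{|\bd Q\bc^*|^2}n+\frac{(\bd Q\bd^*)^2}{n^2}\Bigr).
\]

\emph{Step 4: summation.} By (R2) and admissibility, the covariances of $(c,c)$, $(d,d)$, $(c,d)$ under $\nu_k$ are $1$, $\varsigma^2$, $0$, up to $O(\varepsilon_n)$. The relevant traces are
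\[
\Tr P=\Tr\tilde P=k,\qquad\Tr Q=k+O(1),\qquad\Tr WQ=0,\qquad|\Tr N_0N_1^*|\lesssim\sqrt k.
\]
Applying Lemma \ref{le:quad}(a) to each term, we get on $\Omega_k$
\begin{equation}\label{eq:rem}
\E_k(r_k+r_k')\lesssim\frac{\delta_k}k+\frac{\varepsilon_n+\sqrt{\delta_k}}{\sqrt{nk}}.
\end{equation}
Let $\chi_k$ be the indicator of $\Omega_{k_0}\cap\dots\cap\Omega_k$, which is $\cF_k$-measurable. By \eqref{eq:sum} and \eqref{eq:rem}, the sum of $\chi_k(r_k+r'_k)$ over $K<k\le k_0$ tends to zero in probability. By Lemma \ref{le:quad}(b), \eqref{eq:sum} and Doob's inequality, the partial sums of $\chi_k\Delta_k(N_1,N_2)$ and of $\chi_k\Delta_k(N_3,N_4)$, started at $k_0$, tend to zero uniformly, in probability. By Lemma \ref{le:ball}, with probability $1-O(\ee^{-c_*K})$ we have $\xi\ge c_*k$ at every step, so that full rank is preserved.

Combine these facts with \eqref{eq:deloc}, \eqref{eq:start} and \eqref{eq:up}. A downward induction shows that, with probability tending to one, $T_k\le\varsigma^2+o(1)$ and $\chi_k=1$ for all $K\le k\le k_0$. Summing \eqref{eq:low} then gives $\Lambda_K\ge\varsigma^2-o(1)$. Since $\Lambda_K\le T_K$, the proof is complete.\qed

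\begin{proof}[Proof of Lemma \ref{le:quad}]
By \eqref{eq:deloc}, subtracting the mean from a row $\bx$ changes $\bx N$ by a deterministic vector of norm $O(\kappa_k)$.

(a) As $\|N\|,\|N'\|\lesssim1$, centering changes the form by $O(1)$ in $L^2$. For centered rows and $H=NN'^*$, the variance is $O(\|H\|_2^2+m_k\sum_j|H_{jj}|^2)$. We have $\|H\|_2\lesssim\|N\|_2$ and $|H_{jj}|^2\lesssim k\ell_k\|e_j^*N\|^2$, and likewise with $N'$. Finally $1+km_k\ell_k\le k\delta_k$.

(b) The second moment bound follows from (a). For the mean, it suffices to show that
\begin{equation}\label{eq:ratio}
\E_k\bigl[\|\bc N\|^2\psi(\xi/k)\bigr]=\zeta\|N\|_2^2+O(\delta_k),
\end{equation}
with $\zeta$ not depending on $N$. Since $\psi$ is bounded and $x\mapsto\psi(x^2)$ is Lipschitz, centering $\bc$ costs $O(\kappa_k)$. So assume that its coordinates $c_j$ are centered. Let $H=NN^*$, whose trace is $O(1)$, and $p_j=P_{jj}/k\lesssim\ell_k$. Split $\xi/k=\xi_1+\xi_2$, with $\xi_1=\sum_jp_j|c_j|^2$ and $\xi_2=k^{-1}\sum_{j\ne l}P_{jl}c_j\bar c_l$.

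We first remove $\xi_2$. We have $\E_k\xi_2^2\lesssim1/k$ and, isolating the terms that contain $c_j$,
\[
\E_k|c_j|^2\xi_2^2\lesssim\frac1k+\frac{m_kP_{jj}}{k^2}\lesssim\frac1k.
\]
The off-diagonal part of $\bc H\bc^*$ is bounded in $L^2$. Cauchy--Schwarz, applied to this part and to each diagonal term, gives $\E_k[\bc H\bc^*|\xi_2|]\lesssim k^{-1/2}$. So we may replace $\psi(\xi/k)$ by $\psi(\xi_1)$.

Now take the first difference of $\psi(\xi_1)$ in the summand $p_j|c_j|^2$, and for $j\ne l$ the mixed second difference in $p_j|c_j|^2$ and $p_l|c_l|^2$. By independence and centering,
\[
\bigl|\mathrm{Cov}(|c_j|^2,\psi(\xi_1))\bigr|\lesssim m_kp_j,\qquad
\bigl|\E_k[c_j\bar c_l\psi(\xi_1)]\bigr|\lesssim p_jp_l(\E_k|c_j|^3)^2\lesssim m_kp_jp_l.
\]
We have $\sum_jH_{jj}p_j\lesssim\ell_k$ and $\sum_{j,l}|H_{jl}|p_jp_l\le\|H\|_2\sum_jp_j^2\lesssim\ell_k$. This proves \eqref{eq:ratio}, with $\zeta=\E_k|c_j|^2\,\E_k\psi(\xi_1)$.
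\end{proof}

\subsection{Proof of Lemma \ref{le:decor}}

Let $\alpha=\E c\bar c'$. Let $\tau_k=\Tr P_k(z)P_k'(z')$ if both projections have rank $k$, and $\tau_k=0$ otherwise. Then $\tau_{k-1}\le\tau_k\le k$. Fix $k$, and suppose that both ranks equal $k$. Let $V_1,V_2$ be isometries onto the two kernels, and $N=V_2^*V_1$, so that $\tau_k=\|N\|_2^2$. Let $\bx_1,\bx_2$ be the $k$-th rows of the two pencils, and $a_i=\bx_iV_i$. If $a_1$ and $a_2$ are nonzero, each kernel loses the direction $V_ia_i^*$, and
\begin{equation}\label{eq:tau}
0\le\tau_k-\tau_{k-1}=\frac{\|Na_1^*\|^2}{\|a_1\|^2}+\frac{\|a_2N\|^2}{\|a_2\|^2}-\frac{|a_2Na_1^*|^2}{\|a_1\|^2\|a_2\|^2}.
\end{equation}
This is a bounded function of $(N,a_1,a_2)$, continuous where $a_1,a_2\neq0$. By Lemma \ref{le:deloc} and (R3), the conditional means of the $a_i$ and the Lyapunov sums $m_k\sum_j\|e_j^*V_i\|^4$ tend to zero in probability. So, up to $o(1)$, we can compute the conditional mean of \eqref{eq:tau} with centered Gaussian rows whose coordinates are i.i.d.\ with the covariance of $(c,c')$.

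For such rows, $\|Na_1^*\|^2$ and $\|a_2N\|^2$ have mean $\tau_k$ and second moment $O(\tau_k^2)$. The variable $a_2Na_1^*=\bx_2P_k'(z')P_k(z)\bx_1^*$ has mean $\bar\alpha\tau_k$ and variance $O(\tau_k)$, hence second absolute moment at most $(|\alpha|^2k+L)\tau_k$. Except with probability $O(k^{-1/2})$, both $\|a_i\|^2/k$ lie within $k^{-1/4}$ of $1$. Restricting \eqref{eq:tau} to this event, we obtain for each fixed large $k$, as $n\to\infty$,
\[
\E\tau_{k-1}\le\Bigl(1-\frac{2-|\alpha|^2-Lk^{-1/4}}k\Bigr)\E\tau_k+o(1).
\]
Iterating from a fixed $K'>K$ gives $\limsup_n\E\tau_K=O\bigl(K'\cdot K'^{-(2-|\alpha|^2)}\bigr)$. This tends to zero as $K'\to\infty$.\qed

\section{Lemmas on kernels and small balls}

The first lemma is deterministic. It uses the matrix Fejér--Riesz theorem \cite{DR}: a matrix trigonometric polynomial which is positive definite on the unit circle equals $O^*O$ there, for a matrix polynomial $O$ which is invertible on the closed unit disc.

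\begin{lemma}[Holomorphic frame]\label{le:frame}
Let $X(z)=X-zX'$ be of size $(n-k)\times n$, with $X$ of full rank. Let $P(z)$ project onto its kernel, and set $P=P(0)$, $\tilde P=\av{P(z)}$, $\hat P=P+\tilde P$. Define $T,W,S,\Lambda$ as in \eqref{eq:TW}, and let $V$ be an $n\times k$ isometry onto $\ker X$. There are an $n\times k$ matrix $\cV(z)=\sum_{j\ge0}z^j\cV_j$ of rank $k$ and a function $h(z)$, both holomorphic near the closed unit disc, such that $\cV_0=V$, $X(z)\cV(z)=0$, and
\begin{equation}\label{eq:h}
\det\begin{pmatrix}X(z)\\Y\end{pmatrix}=h(z)\det(Y\cV(z))\quad\text{for all $k\times n$ matrices }Y.
\end{equation}
With $\cE(z)=\cV(z)-V-zWV$, they satisfy
\begin{gather}
T-\Lambda\ge\log\Bigl(1+\frac{\av{\|\cE\|_2^2}}{1+\|S\|}\Bigr)+2\sum_{|\zeta|<1,\ h(\zeta)=0}\log\frac1{|\zeta|},\label{eq:deficit}\\
\sum_{j\ge0}\cV_j\cV_j^*\preceq\ee^T\tilde P,\qquad WW^*\preceq2\ee^T\hat P.\label{eq:dom}
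\end{gather}
Moreover, there are $N_0,N_1,N_2$ with $N_iN_i^*\preceq\hat P$ and $\|N_1\|_2^2=\|N_2\|_2^2\le T$, such that
\[
\tilde P=N_0N_0^*,\qquad\tilde P-P=N_1N_1^*-N_2N_2^*,\qquad\av{zP(z)}=N_0N_1^*.
\]
\end{lemma}

\begin{proof}
The Smith normal form provides a polynomial $n\times k$ matrix $\cV^\circ(z)$, of rank $k$ at every point, with $X(z)\cV^\circ(z)=0$. Factor $\cV^{\circ*}\cV^\circ=O^*O$ on the circle. Let $\cV$ be $\cV^\circ O^{-1}$, multiplied on the right by the constant matrix that makes $\cV(0)=V$. On the circle, $\cV^*\cV$ is then a constant matrix $\Gamma$, and $P(z)=\cV(z)\Gamma^{-1}\cV(z)^*$ outside a finite set.

Near any point, complete $\cV(z)$ by constant columns to an invertible matrix. Multiplying by it on the right makes the matrix in \eqref{eq:h} block triangular. This proves \eqref{eq:h}, with $h$ holomorphic. The choice $Y=\cV(z)^*$ gives $\det X(z)X(z)^*=|h(z)|^2\det\cV(z)^*\cV(z)$. By Jensen's formula,
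\[
T=\log\det\Gamma+2\sum_{|\zeta|<1,\ h(\zeta)=0}\log\frac1{|\zeta|}.
\]
From $X\cV_1=X'V$ we get $(\Id-P)\cV_1=WV$. So by Parseval's identity,
\[
\Gamma=\Id+\sum_{j\ge1}\cV_j^*\cV_j=\Id+V^*SV+\av{\cE^*\cE}.
\]
Since $\det(\Id+H)\ge1+\Tr H$ for $H\succeq0$, inequality \eqref{eq:deficit} follows.

We have $\Id\preceq\Gamma\preceq\ee^T\Id$ and $\tilde P=\sum_j\cV_j\Gamma^{-1}\cV_j^*$, which gives the first part of \eqref{eq:dom}. The second follows from $WW^*\preceq2\cV_1\cV_1^*+2P\cV_1\cV_1^*P$. Finally, take the block matrices $N_0=(\cV_0\Gamma^{-1/2},\cV_1\Gamma^{-1/2},\dots)$ and $N_1=(\cV_1\Gamma^{-1/2},\cV_2\Gamma^{-1/2},\dots)$, and $N_2=V(\Id-\Gamma^{-1})^{1/2}$. The three identities follow from Parseval's identity, and $\|N_1\|_2^2=\|N_2\|_2^2=\Tr(\Id-\Gamma^{-1})\le\log\det\Gamma\le T$.
\end{proof}

The second lemma is of a standard type, compare \cite{RV}. We prove the complex version that we need.

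\begin{lemma}[Small balls]\label{le:ball}
Consider a family of laws on $\C$ with variances at least $\frac12$ and uniformly integrable squares. There are $c_*\in(0,1)$ and $L$ such that, for every row vector $\bx$ with independent entries having laws in this family, and every deterministic shift $b$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\P(\|\bx N+b\|^2\le c_*\|N\|_2^2)\le L\ee^{-c_*\|N\|_2^2}$ for every matrix $N$ with $\|N\|\le1$;
\item $\P(|\bx f+b|\ge c_*)\ge c_*$ for every unit column vector $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bx'$ be an independent copy of $\bx$. Then $\bx-\bx'$ has the law of $(\epsilon_jv_j)_j$, where $v=\bx-\bx'$ and the $\epsilon_j$ are independent uniform signs. By uniform integrability, there are $p>0$ and $L_1$ such that each $j$ belongs to $I=\{j:\frac12\le|v_j|\le L_1\}$ with probability at least $p$. Put $H=\sum_{j\in I}\|e_j^*N\|^2$.

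(a) By Chernoff's bound, $H\ge\frac p2\|N\|_2^2$, except with probability $\ee^{-p\|N\|_2^2/8}$. Given $v$ and the signs outside $I$, the function $\phi=\|(\epsilon_jv_j)_jN\|$ is convex and $L_1$-Lipschitz in the remaining signs, and $\E\phi^2\ge H/4$. By Talagrand's inequality \cite{Tal}, it deviates from its median by more than $t$ with probability at most $4\ee^{-t^2/(16L_1^2)}$. Hence $\P(\phi\le\sqrt H/4)\le L\ee^{-H/L}$. We conclude with $\P(\|\bx N+b\|\le t)^2\le\P(\|(\bx-\bx')N\|\le2t)$.

(b) For $N=f$ we have $H\le1$ and $\E H\ge p$, so $H\ge p/2$ with probability at least $p/2$. The Paley--Zygmund inequality for the signs gives $\P(|(\bx-\bx')f|^2\ge p/16)\ge p/24$. We conclude with $\P(|(\bx-\bx')f|\ge2t)\le2\P(|\bx f+b|\ge t)$.
\end{proof}

\end{document}
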